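\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}
\DeclareMathOperator \tr {tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Completeness of resonant states in even dimensions]{Resonances near zero and completeness of resonant states in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In even dimensions, resonances lie on the Riemann surface of the logarithm. We show that every scattering channel, with finitely many exceptions, produces a string of resonances converging to zero. We deduce that resonant states are complete on every bounded set, which can fail in odd dimensions. This holds for Dirichlet obstacles and for potentials of one sign, assuming in dimension two that there is no $p$-resonance or zero eigenvalue. We also prove that the resonances in any neighborhood of zero determine all but finitely many phase shifts at every energy, and that together with their far field patterns they determine the potential.
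\end{abstract}
\maketitle

\section{Introduction}

In even dimensions the resolvent has a logarithmic branch point at zero. A scattered wave is usually described by two terms: a sum over resonances, and an integral along a branch cut which accounts for slow decay. The second term is commonly regarded as something that resonances miss.

Christiansen, Datchev, and Griffin \cite{cdg} found that, in the plane, an eigenvalue reaching zero either gives rise to resonances on many sheets of the Riemann surface $\Lambda$ of the logarithm, or gives rise to none near zero. In \cite[Section 1.3]{cdg} they point out that it is unclear how resonances on $\Lambda$ should be accounted for in the scattering phase, and what non-resonant contribution is left over.

We show that, once all sheets are included, resonances miss very little. In Section \ref{s:istr} we describe the resonances of a fixed operator near zero, and identify the singular part of the derivative of the scattering phase. In Section \ref{s:icom} we state our main result, completeness of the resonant states. In Section \ref{s:iinv} we give consequences for inverse problems.

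\subsection{Strings of resonances}\label{s:istr}

Let $d\ge2$ be even, and let $P$ be an operator of one of two kinds.
\begin{itemize}
\item[(V)] $P=-\Delta+V$ on $\Omega=\R^d$, with $V$ bounded, compactly supported, and real valued.
\item[(O)] $P$ is the Dirichlet Laplacian on a connected set $\Omega=\R^d\setminus\mathcal O$, where $\mathcal O$ is compact and has nonempty interior. Functions on $\Omega$ are extended by zero.
\end{itemize}
Let $R(\lambda)=(P-\lambda^2)^{-1}$ and $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$, continued from $0<\arg\lambda<\pi$ to $\Lambda$. A point $\lambda\in\Lambda$ is a \emph{resonance}, and $u\not\equiv0$ is a \emph{resonant state}, if $u$ is locally in $H^1_0(\Omega)$, $(P-\lambda^2)u=0$, and $u=R_0(\lambda)g$ for some compactly supported $g$. The resonances are the poles of $R(\lambda)$.

We call $P$ \emph{regular at zero} if no nonzero solution to $Pu=0$ tends to zero at infinity. When $d=2$ this excludes $p$-resonances and zero eigenvalues, but allows $s$-resonances. By the maximum principle, $P$ is regular at zero in case (O) and when $V\ge0$.

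Write $S(\lambda)$ for the scattering matrix, $\sigma=\frac1{2\pi i}\log\det S$ for the scattering phase, and $W_k$ for the branches of the Lambert function.

\begin{thm}\label{t:str}
Suppose $P\ne-\Delta$. There is an infinite sequence of functions $\tau_1,\tau_2,\dots$, each meromorphic near $0\in\C$ and real on the real axis, with poles at $0$ of orders
\[
0=m_1=\dots=m_r<m_{r+1}\le m_{r+2}\le\cdots\to\infty
\]
for some $r\ge0$, and with the following properties.
\begin{enumerate}
\item Let $j>r$ and $\tau_j(\lambda)=c_j\lambda^{-m_j}(1+O(\lambda))$. For each integer $k$ with $|k|$ large there is a resonance $\lambda_{j,k}$ with
\[
\log\lambda_{j,k}=m_j^{-1}W_k(m_jc_j/2)+o(1),\qquad |k|\to\infty .
\]
For each $N$, every resonance with $|\lambda|$ small enough and $|\arg\lambda|\le|\lambda|^{-N}$ is one of these.
\item We have $r=0$ if $d\ge6$, and $r\le1$ if $d=4$. If $P$ is regular at zero, then $r=0$ if $d=4$, and $r\le1$ if $d=2$.
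\item As $\lambda\downarrow0$,
\[
\sigma'(\lambda)=\frac{-1}{\lambda}\sum_{j=1}^r\frac{2}{(2\log\lambda-\tau_j(0))^2+\pi^2}+O(1).
\]
\end{enumerate}
\end{thm}

We call the $\tau_j$ \emph{channels}. Each one corresponds to an eigenvalue $e^{2i\delta_j}$ of $S(\lambda)$ through $\pi\cot\delta_j=2\log\lambda-\tau_j(\lambda)$. We call the first $r$ channels \emph{exceptional}. Each of the others has a string of resonances, with $|\lambda_{j,k}|\asymp|k|^{-1/m_j}$ and $\arg\lambda_{j,k}\sim2\pi k/m_j$.

So the channels which make $\sigma'$ singular are exactly the ones without a string. For the circular well in the plane, comparing with \cite[Theorem 1.3]{cdg} gives $r=0$ at an $s$-resonance, $r=3$ at a $p$-resonance, and $r=1$ when there is no resonance at zero.

\subsubsection{Further background and context}

Christiansen and Hislop \cite{ch10,ch14} relate resonances on other sheets to eigenvalues of the scattering matrix on the physical sheet, and Lemma \ref{l:res} below is a version of their observation. Treating $\log\lambda$ as an independent variable is in the spirit of the expansions of Vainberg \cite{vai} and of Christiansen and Datchev \cite{cd}, and of effective range theory \cite{bg}. The Lambert function appears in \cite{cdg} for resonances created by a small perturbation of a $p$-resonance. Our strings are present for every fixed $P$.

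Earlier work on the distribution of resonances on $\Lambda$ is mainly about counting. See Vodev \cite{vod} for upper bounds, and \cite{ch10,cun} for generic lower bounds on each sheet.

\subsection{Completeness}\label{s:icom}

We call a set of resonant states \emph{complete} if, for every ball $B$, each pair in $H^1_0(\Omega)\times L^2(\Omega)$ can be approximated in $H^1(B)\times L^2(B)$ by finite linear combinations of the pairs $(u,\lambda u)$. Here $u$ runs over the set and $\lambda$ is its resonance. By finite speed of propagation, every finite energy solution to $(\partial_t^2+P)w=0$ is then a limit, in energy norm on each bounded region of spacetime, of finite sums
\[
\sum_k c_ke^{-i\lambda_kt}u_k(x).
\]

\begin{thm}\label{t:com}
Suppose that we are in case \emph{(O)}, or that $V\not\equiv0$ does not change sign, or that $S(\lambda)-I$ is injective for at least one $\lambda>0$.
\begin{enumerate}
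\item If $r=0$, then for every $\ve>0$ the resonant states with $|\lambda|<\ve$ are complete.
\item If $r=1$, then the set of all resonant states is complete.
\end{enumerate}
\end{thm}

By Theorem \ref{t:str}, completeness holds in every even dimension for all obstacles and all nonzero $V\ge0$. It holds for all nonzero $V\le0$ when $d\ge4$, and also when $d=2$ if $P$ is regular at zero. The injectivity hypothesis covers some sign changing potentials, such as those with a corner \cite{bps}.

The parity of $d$ is essential. The ball in $\R^3$ has no radial resonant states, so radial functions are orthogonal to all of its resonant states. Similarly, the disc in $\R^2$ has no radial resonant states with $|\lambda|$ small, so part (2) cannot be improved to the conclusion of part (1).

Theorem \ref{t:com} is a statement about density. We do not claim that the resonant states form a basis, or that a resonance series converges. We also leave open the case $r\ge2$, which can occur only when $d=2$ and $P$ is not regular at zero.

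\subsubsection{Further background and context}

In odd dimensions, resonance expansions of waves go back to Lax and Phillips \cite{lp}; see \cite{dz} for a modern account. These expansions are asymptotic as $t\to\infty$, and do not imply completeness. Approximating the pairs $(u,\lambda u)$ is two-fold completeness in the sense of Keldysh. In the plane, Doost, Langbein, and Muljarov \cite{dlm} found that the resonant states of a dielectric cylinder on a single sheet must be supplemented by a contribution from the cut. We are not aware of an earlier completeness theorem for general scatterers in even dimensions.

\subsection{Inverse problems}\label{s:iinv}

Let $P_1$ and $P_2$ be operators on $\R^d$ as above, with $r_1$ and $r_2$ exceptional channels. The next theorem needs no sign or injectivity hypothesis.

\begin{thm}\label{t:inv}
Let $\ve>0$.
\begin{enumerate}
\item Suppose $P_1$ and $P_2$ have the same resonances, with multiplicity, in $\{\lambda\in\Lambda\colon|\lambda|<\ve\}$. Then for every $\lambda>0$ the eigenvalues of $S_1(\lambda)$ and $S_2(\lambda)$ other than $1$ agree, with multiplicity, after at most $r_1$ of the former and $r_2$ of the latter are discarded.

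If $r_1=r_2=0$, then $\sigma_1'=\sigma_2'$, and $P_1$ and $P_2$ have the same resonances on all of $\Lambda$, except possibly at points where $\lambda^2$ is a negative eigenvalue of one of them.
\item Suppose $P_i=-\Delta+V_i$. If, for every $\lambda\in\Lambda$ with $|\lambda|<\ve$, the spaces of resonant states of $P_1$ and $P_2$ agree outside a large ball, then $V_1=V_2$.
\end{enumerate}
\end{thm}

Multiplicity may be taken to be either the rank of the residue of $R(\lambda)$ or the dimension of the space of resonant states. The two agree at the resonances we use.

\subsubsection{Further background and context}

Christiansen \cite{chr} proved inverse results in even dimensions using the full resonance set. For instance, it determines the heat coefficients of a smooth potential, and two such sets cannot differ by a nonzero finite number of points away from zero. Part (1) uses only an arbitrarily small neighborhood of zero. Part (2) is a resonance analog of the Borg--Levinson theorem of \cite{nsu}, with no normalization of the states required.

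\section{Preliminaries}

The pairing $\langle\cdot,\cdot\rangle$ is linear in the first slot. For a family of operators $X$ depending on $(\lambda,\tau)\in\C^2$, or on $\lambda$ alone, put $X^\sharp(\lambda,\tau)=X(\bar\lambda,\bar\tau)^*$. If $e$ is vector valued, then $e^\sharp(\lambda)$ is the functional $\langle\,\cdot\,,e(\bar\lambda)\rangle$. A point of $\Lambda$ and its projection to $\C$ are denoted by the same letter.

\subsection{The free resolvent}

Let $\nu=d/2-1$, and define
\[
\E(\lambda)a(x)=\frac{\lambda^\nu}{\sqrt2(2\pi)^{d/2}}\int_{\Sp}e^{i\lambda\omega\cdot x}a(\omega)\,d\omega,\qquad a\in L^2(\Sp).
\]
The kernel of $R_0(\lambda)$ is $\frac i4(\lambda/2\pi|x-y|)^\nu H^{(1)}_\nu(\lambda|x-y|)$. By the series for $Y_\nu$,
\[
R_0(\lambda)=G(\lambda,\tau(\lambda)),\qquad \tau(\lambda):=2\log\lambda-i\pi,\qquad G(\lambda,\tau):=G_0(\lambda^2)-\tau\,\E(\lambda)\E^\sharp(\lambda).
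\]
Here $G\colon H^{-1}_{\mathrm{comp}}\to H^1_\loc$ is entire in $(\lambda,\tau)$ and even in $\lambda$, and it satisfies $G^\sharp=G$ and $(-\Delta-\lambda^2)G=I$. If $Ja(\omega)=a(-\omega)$, then $\E(-\lambda)=(-1)^\nu\E(\lambda)J$.

If $g$ is supported in a ball $B$, then by the addition formula for Hankel functions
\begin{equation}\label{e:far}
R_0(\lambda)g=0\text{ outside }B\quad\Longleftrightarrow\quad\E^\sharp(\lambda)g=0 .
\end{equation}

\subsection{The perturbed resolvent}

We treat the two kinds of operator together, using a Hilbert space $\mathfrak h$, a map $\gamma\colon H^1_\loc\to\mathfrak h$, and an operator $A$ on $\mathfrak h$.

In case (V), let $\mathfrak h=L^2(\{V\ne0\})$, $\gamma u=|V|^{1/2}u$, and $A=\operatorname{sgn}V$.

In case (O), let $\mathfrak h$ be the orthogonal complement of $H^1_0(\Omega)$ in $H^1(\R^d)$, and let $A=0$. Let $\gamma u$ be the projection to $\mathfrak h$ of $\chi u$, where $\chi\in C_c^\infty$ equals $1$ near $\mathcal O$. Then $\gamma u=0$ is the Dirichlet condition, and $\gamma^*h=(1-\Delta)h$ is supported in $\mathcal O$.

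In both cases $\gamma^*$ is injective. Put
\[
M(\lambda,\tau)=A+\gamma G(\lambda,\tau)\gamma^*,\qquad b(\lambda)=\gamma\E(\lambda).
\]
Then $M$ is a compact perturbation of $A$ in case (V), and of $I$ in case (O). The map $h\mapsto R_0(\lambda)\gamma^*h$ is a bijection from $\ker M(\lambda,\tau(\lambda))$ to the space of resonant states at $\lambda$. Where $M$ is invertible, define
\[
K(\lambda,\tau)=b^\sharp M^{-1}b,\qquad\Psi(\lambda,\tau)=\E-G\gamma^*M^{-1}b,\qquad R(\lambda,\tau)=G-G\gamma^*M^{-1}\gamma G .
\]
The usual stationary formulas for the resolvent and scattering matrix are
\[
R(\lambda)=R(\lambda,\tau(\lambda)),\qquad S(\lambda)=I-2\pi iK(\lambda,\tau(\lambda)).
\]
Since $b$ is Hilbert--Schmidt, $K$ is trace class.

Fix a large real number $\tau_0$. Then $M(\lambda,\tau_0)$ is invertible at $\lambda=ie^{\tau_0/2}$, where $G=(-\Delta+e^{\tau_0})^{-1}$. By analytic Fredholm theory,
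\[
K(\lambda):=K(\lambda,\tau_0),\qquad\Psi(\lambda):=\Psi(\lambda,\tau_0)
\]
are meromorphic on all of $\C$, including at $\lambda=0$. They satisfy
\begin{equation}\label{e:par}
K^\sharp=K,\qquad K(-\lambda)=JK(\lambda)J,\qquad\Psi(-\lambda)=(-1)^\nu\Psi(\lambda)J .
\end{equation}

Throughout we write $t=\tau-\tau_0$. Since $M(\lambda,\tau)=M(\lambda,\tau_0)-tbb^\sharp$, we have
\[
M(\lambda,\tau)^{-1}=M(\lambda,\tau_0)^{-1}+tM(\lambda,\tau_0)^{-1}b\,(1-tK(\lambda))^{-1}b^\sharp M(\lambda,\tau_0)^{-1}.
\]
Substituting this and $G(\lambda,\tau)=G(\lambda,\tau_0)-t\E\E^\sharp$ into the definitions gives
\begin{equation}\label{e:tau}
\begin{gathered}
K(\lambda,\tau)=K(\lambda)(1-tK(\lambda))^{-1},\qquad\Psi(\lambda,\tau)=\Psi(\lambda)(1-tK(\lambda))^{-1},\\
R(\lambda,\tau)=R(\lambda,\tau_0)-t\Psi(\lambda)(1-tK(\lambda))^{-1}\Psi^\sharp(\lambda).
\end{gathered}
\end{equation}

\begin{lem}\label{l:res}
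Let $\lambda\in\Lambda$, and let $\tau\in\C$ be such that $M(\lambda,\tau)$ is invertible. Put $s=\tau(\lambda)-\tau$. Then $\Psi(\lambda,\tau)$ is injective, and it maps $\ker(1-sK(\lambda,\tau))$ onto the space of resonant states at $\lambda$. For $a$ in this kernel, $\Psi(\lambda,\tau)a=R_0(\lambda)g$ with $\E^\sharp(\lambda)g=-a/s$.
\end{lem}

\begin{proof}
All operators are evaluated at $(\lambda,\tau)$. Suppose $\Psi a=0$. Applying $-\Delta-\lambda^2$ gives $\gamma^*M^{-1}ba=0$. Hence $\E a=0$, and $a=0$.

Next, $(M-sbb^\sharp)h=0$ if and only if $h=sM^{-1}ba$ for some $a$ with $a=sKa$, and then $a=b^\sharp h$. In this case $R_0(\lambda)\gamma^*h=G\gamma^*h-s\E a=-s\Psi a$. Take $g=-\gamma^*h/s$.
\end{proof}

\subsection{Estimates on the physical sheet}

In this subsection $0\le\arg\lambda\le\pi$ and $\tau=\tau(\lambda)$. By Rellich's uniqueness theorem \cite[Theorem 3.33]{dz}, $M$ is invertible unless $\lambda^2$ is one of the finitely many negative eigenvalues of $P$.

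\begin{lem}\label{l:phys}
\begin{enumerate}
\item There is $C$ such that $\|M^{-1}\|+\|G\|_{H^{-1}\to H^1}\le|\lambda|^C/\im\lambda$ when $|\lambda|\ge C$ and $\im\lambda>0$.
\item In case \emph{(V)}, $\|M^{-1}\|=O(y^{-2})$ as $\lambda=iy\to0$.
\item In case \emph{(O)}, or if $V\not\equiv0$ does not change sign, $K(iy,\tau(iy))$ is injective for large $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $G$ follows from the Fourier transform. In case (V) we have $M^{-1}=A-A\gamma R(\lambda)\gamma^*A$, so the spectral theorem gives (1) and (2). In case (O), with $g=\gamma^*h$,
\[
\langle Mh,h\rangle=\int\frac{|\hat g(\xi)|^2}{|\xi|^2-\lambda^2}\,d\xi,\qquad\|h\|^2=\int\frac{|\hat g(\xi)|^2}{|\xi|^2+1}\,d\xi .
\]
The numbers $(|\xi|^2-\lambda^2)^{-1}$ lie in a sector of opening $|\pi-2\arg\lambda|$. Hence $|\langle Mh,h\rangle|\ge\sin(\arg\lambda)(1+|\lambda|^2)^{-1}\|h\|^2$, which gives (1).

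Under the hypotheses of (3), $M$ is positive or negative definite for large $y$. Suppose $Ka=0$, and put $v=\E(iy)a$. Then $\gamma^*M^{-1}\gamma v$ is orthogonal to the range of $\E(-iy)$, which contains $v$. So $\langle M^{-1}\gamma v,\gamma v\rangle=0$, and $\gamma v=0$. The real analytic function $v$ therefore vanishes on a set of positive measure, and $a=0$.
\end{proof}

\begin{lem}\label{l:high}
In case \emph{(V)}, $\|K(\lambda,\tau(\lambda))\|=O(1/\lambda)$ as $\lambda\to+\infty$. If $V_1\ne V_2$, then the rank of $K_1(\lambda,\tau(\lambda))-K_2(\lambda,\tau(\lambda))$ tends to infinity.
\end{lem}

\begin{proof}
The standard bound $\|\gamma R_0(\lambda)\gamma^*\|=O(1/\lambda)$ gives $M^{-1}=A+O(1/\lambda)$. Since $\pi bb^\sharp=\im\gamma R_0\gamma^*$, it also gives $\|b\|^2=O(1/\lambda)$. This proves the first claim.

Moreover $\|b\|_{\mathrm{HS}}^2=O(\lambda^{d-2})$, so $\|K-\E^\sharp V\E\|_{\mathrm{HS}}^2=O(\lambda^{d-5})$. Let $U=V_1-V_2$. The kernel of $\E\E^\sharp$ is a constant times $(\lambda/|x-y|)^\nu J_\nu(\lambda|x-y|)$. By Bessel asymptotics, dominated convergence, and the Riemann--Lebesgue lemma, there is $c_d>0$ such that
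\[
\lambda^{3-d}\|\E^\sharp U\E\|^2_{\mathrm{HS}}\longrightarrow c_d\iint\frac{U(x)U(y)}{|x-y|^{d-1}}\,dx\,dy .
\]
The limit is a positive multiple of $\int|\hat U|^2|\xi|^{-1}d\xi$. So $K_1-K_2$ has squared Hilbert--Schmidt norm at least $c\lambda^{d-3}$, and norm $O(1/\lambda)$. Its rank is therefore at least $c'\lambda^{d-1}$.
\end{proof}

\section{Resonances near zero}

In this section we prove Theorem \ref{t:str}. The main step is to diagonalize $K(\lambda)$ at $\lambda=0$.

\subsection{Channels}

Analytic perturbation theory does not apply directly, because the eigenvalue $0$ has infinite multiplicity. But the Taylor coefficients of $\E(\lambda)$ take values in finite dimensional spaces of polynomials. Hence every Laurent coefficient of $K$ at $0$ has finite rank, and we can proceed one order at a time.

\begin{lem}\label{l:diag}
There is a finite or infinite sequence of nonzero meromorphic germs $\kappa_j=\kappa_j^\sharp$ at $0$, and of holomorphic germs $e_j$ with values in $L^2(\Sp)$, such that
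\[
Ke_j=\kappa_je_j,\qquad e_i^\sharp e_j=\delta_{ij}.
\]
For each $N$, only finitely many $\kappa_j$ have order $\operatorname{ord}_0\kappa_j<N$, and
\begin{equation}\label{e:diag}
K=\sum_{\operatorname{ord}_0\kappa_j<N}\kappa_je_je_j^\sharp+K_N,\qquad K_N=O(\lambda^N)\text{ in trace norm}.
\end{equation}
The sequence is infinite if $P\ne-\Delta$.
\end{lem}

\begin{proof}
We use induction on $N$. If $N$ is negative enough, we take $K_N=K$. Suppose \eqref{e:diag} holds for $N$. Then $K_N$ has Laurent coefficients of finite rank, and it is annihilated on both sides by the projections $e_je_j^\sharp$ already constructed.

The family $L=\lambda^{-N}K_N$ is holomorphic, $L^\sharp=L$, and $L(0)$ has finite rank. By Rellich's theorem \cite[Sections II.6 and VII.3]{kato}, the nonzero eigenvalues of $L(0)$ continue to holomorphic eigenvalues $\mu(\lambda)$. The eigenvectors $e(\lambda)$ can be chosen holomorphic, and orthonormal for real $\lambda$. They lie in the range of $L$, so the earlier $e_j^\sharp$ annihilate them, and $Ke=\lambda^N\mu e$. Add the pairs $(\lambda^N\mu,e)$ to the sequence. Since $L-\sum\mu ee^\sharp$ vanishes at $0$, this gives \eqref{e:diag} for $N+1$.

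If the sequence is finite, then $K(\lambda)$ has bounded rank near $0$. By analytic continuation of minors and \eqref{e:tau}, so does $K(\lambda,\tau)$ everywhere. This contradicts Lemma \ref{l:phys}(3) in case (O), and Lemma \ref{l:high} with $V_2=0$ in case (V).
\end{proof}

We define the channels by
\[
\tau_j=\tau_0+1/\kappa_j,\qquad m_j=\max(\operatorname{ord}_0\kappa_j,0).
\]
By \eqref{e:tau},
\begin{equation}\label{e:eig}
K(\lambda,\tau)e_j(\lambda)=(\tau_j(\lambda)-\tau)^{-1}e_j(\lambda),
\end{equation}
and the channels do not depend on the choice of $\tau_0$.

\subsection{Strings}

The strings are the solutions to $\tau(\lambda)=\tau_j(\lambda)$. We state the next lemma for a general germ $f$, so that we can later apply it to two operators at once.

\begin{lem}\label{l:string}
Let $f(\lambda)=c\lambda^{-m}(1+O(\lambda))$ be a meromorphic germ with $m>0$ and $c\ne0$.
\begin{enumerate}
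\item The solutions $\lambda\in\Lambda$ to $\tau(\lambda)=f(\lambda)$ with $|\lambda|$ small are simple. They form a sequence $\lambda_k$ with $\log\lambda_k=m^{-1}W_k(mc/2)+o(1)$ as $|k|\to\infty$.
\item For large $|k|$, the vectors $e_j(\lambda_k)$ with $\tau_j=f$ form a basis of $\ker(1-tK(\lambda_k))$, where $t=\tau(\lambda_k)-\tau_0$. Their number is the multiplicity of $\lambda_k$ as a resonance, in either sense.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=m\log\lambda$ and $x=mc/2$. As $\re w\to-\infty$,
\[
\tau(\lambda)/f(\lambda)=x^{-1}we^w(1+o(1)).
\]
Let $w_n$ be any sequence with $\re w_n\to-\infty$ and $w_ne^{w_n}\to x$. At $w=w_n+s$, both $x^{-1}we^w$ and $\tau/f$ converge to $e^s$, uniformly for $|s|\le1$. By Hurwitz's theorem each of them takes the value $1$ exactly once in this disc, and does so at $s=o(1)$. Taking for $w_n$ the points $W_k(x)$, and then the solutions to $\tau=f$, proves (1).

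For (2), use \eqref{e:diag} with $N=m+1$. At $\lambda_k$ we have $|t|\asymp|\lambda_k|^{-m}$, so $tK_N\to0$. Thus the kernel is spanned by those $e_j(\lambda_k)$ in \eqref{e:diag} for which $\tau_j(\lambda_k)=f(\lambda_k)$. For large $|k|$ this equality means that $\tau_j=f$ as germs. By Lemma \ref{l:res}, the kernel has the dimension of the space of resonant states.

By \eqref{e:tau}, the singular part of $R(\lambda)$ at $\lambda_k$ is that of
\[
\frac{-t(f(\lambda)-\tau_0)}{f(\lambda)-\tau(\lambda)}\sum_{\tau_j=f}(\Psi e_j)(\Psi e_j)^\sharp .
\]
The pole is simple by (1). Since $\Psi$ is injective, the rank of the residue is the number of terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:str}]
(1) The strings are given by Lemma \ref{l:string} with $f=\tau_j$. Conversely, suppose $|\arg\lambda|\le|\lambda|^{-N}$ with $N\ge1$. Then $tK_{N+1}=O(\lambda)$. So for small $|\lambda|$, a resonance must satisfy $\tau(\lambda)=\tau_j(\lambda)$ for one of finitely many $j$. Since $|\tau(\lambda)|\to\infty$, we have $j>r$.

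(2) Suppose first that $P$ is regular at zero. If $M(0,\tau)h=0$, then $u=G(0,\tau)\gamma^*h$ solves $Pu=0$. It tends to zero at infinity if $d\ge4$, or if $d=2$ and $b^\sharp(0)h=0$. In these cases $h=0$.

If $d=2$ and $M(0,\tau)h=M(0,\tau')h'=0$ for real $\tau\ne\tau'$, then $\langle b^\sharp(0)h,b^\sharp(0)h'\rangle=0$. Since $b^\sharp(0)$ has rank at most one, $h$ or $h'$ is zero. So in every dimension we may choose $\tau_0$ with $M(0,\tau_0)$ invertible. Then $K$ is holomorphic at $0$, and $r$ is the rank of $K(0)$. This rank is zero if $d\ge4$, and at most one if $d=2$.

If $P$ is not regular at zero, we are in case (V). By \eqref{e:eig}, $K(iy,\tau(iy))$ has $r$ eigenvalues of size $1/|\log y|$ as $y\downarrow0$. The two largest singular values of $b(\pm iy)$ are $O(y^\nu)$ and $O(y^{\nu+1})$. If $d\ge6$, Lemma \ref{l:phys}(2) gives $\|K(iy,\tau(iy))\|=O(y^2)$, so $r=0$. If $d=4$, the Weyl--Horn inequalities bound the product of the two largest eigenvalues by $Cy^{-4}y^6$, so $r\le1$.

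(3) By \eqref{e:tau}, $S=(1-(t+2\pi i)K)(1-tK)^{-1}$ with $t=\tau(\lambda)-\tau_0$. Use \eqref{e:diag} with $N=1$, and write $K'$ for the remainder. Then
\[
\det S(\lambda)=\frac{\det(1-(t+2\pi i)K')}{\det(1-tK')}\prod_{j=1}^r\frac{\tau_j(\lambda)-2\log\lambda-i\pi}{\tau_j(\lambda)-2\log\lambda+i\pi}.
\]
The logarithm of the first factor is $-\sum_{n\ge1}n^{-1}((t+2\pi i)^n-t^n)\tr (K')^n$. Its derivative is bounded, because $K'$ is holomorphic and vanishes at $0$. Differentiating the logarithms of the other factors gives the result.
\end{proof}

\section{Completeness of resonant states}

In this section we prove Theorem \ref{t:com}. Let $f_0\in H^{-1}(\R^d)$ and $f_1\in L^2(\R^d)$ be compactly supported, and suppose
\begin{equation}\label{e:orth}
\langle u,f_0\rangle+\lambda\langle u,f_1\rangle=0
\end{equation}
for all the resonant states under consideration. By the Hahn--Banach theorem, it is enough to show that $f_0$ and $f_1$ annihilate $H^1_0(\Omega)$. Put
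\[
\varphi(\lambda,\tau)=\Psi^\sharp(\lambda,\tau)(f_0+\lambda f_1),\qquad\varphi(\lambda)=\varphi(\lambda,\tau_0).
\]
Then $\varphi^\sharp a$ is the left side of \eqref{e:orth} with $u=\Psi a$. We show first that $K\varphi=0$, and then that $\varphi=0$.

\subsection{The channels with strings}

\begin{lem}\label{l:nonexc}
If \eqref{e:orth} holds for the resonant states with $|\lambda|<\ve$, then near $0$
\[
K\varphi=\sum_{j=1}^r\kappa_je_j(e_j^\sharp\varphi).
\]
\end{lem}

\begin{proof}
Let $j>r$. By Lemmas \ref{l:res} and \ref{l:string}, $\Psi e_j$ is a resonant state at each $\lambda_{j,k}$. So $\varphi^\sharp e_j$ vanishes at these points. Their projections to $\C$ accumulate at $0$, where $\varphi^\sharp e_j$ is meromorphic. Hence $\varphi^\sharp e_j\equiv0$, and so $e_j^\sharp\varphi\equiv0$. By \eqref{e:diag}, the two sides of the asserted identity differ by $O(\lambda^N)$ for every $N$.
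\end{proof}

When $r=0$, this proves that $K\varphi=0$ on $\C$.

\subsection{The exceptional channel}

An exceptional channel has no resonances near zero. We show that it has so many elsewhere that the same conclusion holds.

We use the Nevanlinna characteristic $T(\rho,\cdot)$, and the following facts about a nonconstant entire function $h$.
\begin{itemize}
\item[(a)] $T(\rho,h)=o(T(\rho,e^h))$ as $\rho\to\infty$. This is clear for polynomials, and is a theorem of Clunie \cite{clu} otherwise.
\item[(b)] The integrated counting function of the distinct solutions to $e^{h(\lambda)}=-\lambda^2$ is at least $(1-o(1))T(\rho,e^h)$, for $\rho$ outside a set of finite measure. This is the second main theorem \cite[Chapter 2]{hay}, applied to $-\lambda^{-2}e^h$ with the values $0,1,\infty$.
\item[(c)] If $h$ is even, then $T(\rho,e^h)\ge c\rho^2$ for large $\rho$. Indeed, $T(\rho,e^h)+O(1)$ is half the mean of $|\re h|$ on $|\lambda|=\rho$, and this mean controls the Taylor coefficients of $h$.
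\end{itemize}

\begin{lem}\label{l:exc}
If $r=1$ and \eqref{e:orth} holds for all resonant states, then $K\varphi=0$.
\end{lem}

\begin{proof}
Suppose $\psi:=K\varphi\not\equiv0$. By Lemma \ref{l:nonexc}, $K\psi=\kappa_1\psi$ near $0$. Since $K$ and $\psi$ are meromorphic on $\C$, it follows that $\kappa_1$ and $\tau_1$ extend meromorphically to $\C$. By \eqref{e:par}, $\kappa_1(-\lambda)$ is also an eigenvalue of $K(\lambda)$. All eigenvalues other than $\kappa_1(\lambda)$ are $O(\lambda)$, so $\kappa_1$ and $\tau_1$ are even.

\emph{An auxiliary function.} Let $q=\kappa_1^{-3}\varphi^\sharp\psi$. This is meromorphic on $\C$. For small real $\lambda$ it equals $\kappa_1^{-2}|e_1^\sharp\varphi|^2$, so $q\not\equiv0$.

Put $\psi(\lambda,\tau)=K(\lambda,\tau)\varphi(\lambda,\tau)$. By \eqref{e:tau}, $\psi(\lambda,\tau)=(1-t\kappa_1)^{-2}\psi(\lambda)$, and $1-t\kappa_1=\kappa_1(\tau_1-\tau)$. Hence
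\begin{equation}\label{e:q}
(\tau_1(\lambda)-\tau)K(\lambda,\tau)\psi(\lambda,\tau)=\psi(\lambda,\tau),\qquad q(\lambda)=(\tau_1(\lambda)-\tau)^3\varphi^\sharp(\lambda,\tau)\psi(\lambda,\tau).
\end{equation}
By continuity, these identities hold wherever $M(\lambda,\tau)$ is invertible and $\tau_1(\lambda)$ is finite.

Let $Z\subset\C$ be the finite set of $\lambda$ such that $\lambda=0$ or $\lambda^2$ is an eigenvalue of $P$. If $\lambda\notin Z$, then $M(\lambda,\tau)$ is invertible for some $\tau$. Indeed $M$ is even in $\lambda$, so we may take the value of $\tau(\cdot)$ at the point of the closed physical sheet lying over $\lambda$ or $-\lambda$. In particular, $q$ is holomorphic away from $Z$ and the poles of $\tau_1$.

\emph{Zeros of $q$.} Let $\lambda\in\Lambda$ lie over $\C\setminus Z$, and suppose $\tau(\lambda)=\tau_1(\lambda)$. Choose $\tau$ with $M(\lambda,\tau)$ invertible. By \eqref{e:q} and Lemma \ref{l:res}, $\Psi(\lambda,\tau)\psi(\lambda,\tau)$ is zero or a resonant state. By \eqref{e:orth} and \eqref{e:q}, $q(\lambda)=0$.

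Now let $\lambda\in\C\setminus Z$ solve
\begin{equation}\label{e:exp}
e^{\tau_1(\lambda)}=-\lambda^2 .
\end{equation}
The point of $\Lambda$ at which $\tau(\cdot)$ takes the value $\tau_1(\lambda)$ lies over $\lambda$ or $-\lambda$, and $\tau_1$ is even. So $Q(\lambda):=q(\lambda)q(-\lambda)$ vanishes at every such solution. We now obtain a contradiction in each of three cases.

\emph{Case 1: $\tau_1$ has a pole.} The pole is not at $0$, since $m_1=0$. By Picard's theorem, solutions to \eqref{e:exp} accumulate at it. This is impossible, since $Q$ is meromorphic and not identically zero.

\emph{Case 2: $\tau_1$ is entire and nonconstant.} For large nonreal $\lambda$, evaluate \eqref{e:q} at the physical value of $\tau$ as above, which is $O(\log|\lambda|)$. On bounded sets $\E(\lambda)$ has norm at most $e^{C|\lambda|}$. So Lemma \ref{l:phys}(1) gives
\[
\log^+|q(\lambda)|\le C|\lambda|+C\log^+(1/|\im\lambda|)+3\log^+|\tau_1(\lambda)|.
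\]
Since $q$ has finitely many poles, $T(\rho,Q)\le C\rho+6T(\rho,\tau_1)$. By (b) and the first main theorem,
\[
(1-o(1))T(\rho,e^{\tau_1})\le C\rho+6T(\rho,\tau_1)
\]
for an unbounded set of $\rho$. This contradicts (a) and (c).

\emph{Case 3: $\tau_1$ is constant.} Then $\tau_1$ is real, and $(\tau_1-\tau(\lambda))^{-1}$ is an eigenvalue of $K(\lambda,\tau(\lambda))$ for all $\lambda$ outside a discrete set. In case (V) this contradicts Lemma \ref{l:high} as $\lambda\to+\infty$. In case (O), this eigenvalue is unbounded near $\lambda=ie^{\tau_1/2}$. But $K(\lambda,\tau(\lambda))$ is holomorphic there, because $P$ has no negative eigenvalues.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t:com}]
By Lemmas \ref{l:nonexc} and \ref{l:exc} we have $K\varphi=0$. By \eqref{e:tau}, $K(\lambda,\tau(\lambda))\varphi(\lambda)=0$.

Under the first two hypotheses, Lemma \ref{l:phys}(3) gives $\varphi(iy)=0$ for large $y$. Hence $\varphi\equiv0$. Under the third, let $S(\lambda_0)-I$ be injective, and suppose $\varphi\not\equiv0$. Then the leading Laurent coefficient of $\varphi$ at $\lambda_0$ is a nonzero element of $\ker(S(\lambda_0)-I)$. So again $\varphi\equiv0$.

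Thus $\Psi^\sharp(\lambda)(f_0+\lambda f_1)=0$. Replacing $\lambda$ by $-\lambda$ and using \eqref{e:par} gives $\Psi^\sharp(\lambda)(f_0-\lambda f_1)=0$. Therefore $\Psi^\sharp(\lambda,\tau)f=0$ for $f=f_0$ and for $f=f_1$.

Let $B$ be a ball containing the supports of $f$ and of the perturbation. On the physical sheet,
\[
R(\lambda)f=R_0(\lambda)g,\qquad g=f-\gamma^*M^{-1}\gamma Gf,\qquad\E^\sharp g=\Psi^\sharp(\lambda,\tau(\lambda))f=0 .
\]
By \eqref{e:far}, $R(\lambda)f$ is supported in $B$ whenever $\lambda^2$ is outside the spectrum.

Let $\mathcal H\subset L^2(\Omega)$ be the closed span of these functions. It is invariant under the resolvents, so it reduces $P$. Its elements are supported in $B$, so the resolvent is compact on it. If $\mathcal H\ne\{0\}$, then $P$ has an eigenfunction which vanishes outside $B$. Since $\Omega$ is connected, this contradicts unique continuation. Hence $R(\lambda)f=0$, and $f$ annihilates $H^1_0(\Omega)$.
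\end{proof}

\section{Inverse problems}

In this section we prove Theorem \ref{t:inv}. We use the same $\tau_0$ for both operators, and the first subscript indicates the operator.

\begin{proof}[Proof of Theorem \ref{t:inv}(1)]
Let $f$ be a nonexceptional channel of either operator. Apply Lemma \ref{l:string} to both operators, along the sequence $\lambda_k$ determined by $f$. It shows that $f$ occurs equally often among the channels of $P_1$ and of $P_2$. By \eqref{e:diag}, for every $n\ge1$,
\[
\tr K_1(\lambda)^n-\tr K_2(\lambda)^n=\sum_{j=1}^{r_1}\kappa_{1,j}(\lambda)^n-\sum_{j=1}^{r_2}\kappa_{2,j}(\lambda)^n .
\]
This holds up to $O(\lambda^N)$ for every $N$, and hence exactly near $0$. So for small $\lambda$,
\begin{equation}\label{e:ratio}
\frac{\det(1-wK_1(\lambda))}{\det(1-wK_2(\lambda))}=\frac{\prod_{j\le r_1}(1-w\kappa_{1,j}(\lambda))}{\prod_{j\le r_2}(1-w\kappa_{2,j}(\lambda))}.
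\end{equation}

By \eqref{e:tau}, $\det(1-wK(\lambda,\tau))=\det(1-(t+w)K(\lambda))/\det(1-tK(\lambda))$. Thus, for small $\lambda>0$,
\[
D(\lambda,w):=\frac{\det(1-wK_1(\lambda,\tau(\lambda)))}{\det(1-wK_2(\lambda,\tau(\lambda)))}=\sum_{n\ge0}a_n(\lambda)w^n
\]
is a quotient of polynomials in $w$ of degrees at most $r_1$ and $r_2$. This property is equivalent to the vanishing of all minors of size $r_2+1$ of the matrix $(a_{n-i})_{n>r_1,\,0\le i\le r_2}$, where $a_n=0$ for $n<0$. The $a_n$ are real analytic on $(0,\infty)$, so the property holds for all $\lambda>0$. Comparing the zeros and poles of $D(\lambda,\cdot)$ gives the claim about eigenvalues.

If $r_1=r_2=0$, then \eqref{e:ratio} gives $\det(1-wK_1(\lambda,\tau))=\det(1-wK_2(\lambda,\tau))$ wherever both sides are defined. In particular $\det S_1=\det S_2$. Let $\lambda\in\Lambda$ be such that $\lambda^2$ is not a negative eigenvalue of either operator. Then $M_1(\lambda,\tau)$ and $M_2(\lambda,\tau)$ are both invertible for the physical value of $\tau$. By Lemma \ref{l:res}, $\lambda$ is a resonance of either operator exactly when the common determinant vanishes at $w=\tau(\lambda)-\tau$.
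\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}(2)]
By Lemma \ref{l:res} and \eqref{e:far}, the hypothesis says that
\[
\ker(1-tK_1(\lambda))=\ker(1-tK_2(\lambda)),\qquad t=\tau(\lambda)-\tau_0,
\]
for all $\lambda\in\Lambda$ with $|\lambda|$ small.

Let $f$ be a nonexceptional channel of either operator, and put $\Pi_i=\sum_{\tau_{i,j}=f}e_{i,j}e_{i,j}^\sharp$. By Lemma \ref{l:string}, the projections $\Pi_1$ and $\Pi_2$ have the same range at $\lambda_k$ for large $|k|$. So the identities $\Pi_2\Pi_1=\Pi_1$ and $\Pi_1\Pi_2=\Pi_2$ hold at these points, and hence as germs. Applying $\sharp$ to the first gives $\Pi_1\Pi_2=\Pi_1$. Therefore $\Pi_1=\Pi_2$.

By \eqref{e:diag}, only the exceptional channels contribute to $K_1-K_2$ near $0$. So $K_1(\lambda)-K_2(\lambda)$ has rank at most $r_1+r_2$ near $0$, and by analytic continuation everywhere. By \eqref{e:tau},
\[
K_1(\lambda,\tau)-K_2(\lambda,\tau)=(1-tK_1(\lambda))^{-1}(K_1(\lambda)-K_2(\lambda))(1-tK_2(\lambda))^{-1},
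\]
so this difference obeys the same rank bound. By Lemma \ref{l:high}, $V_1=V_2$.
\end{proof}

\end{document}
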